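\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

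\begin{document}

\title[Large Frobenius fields in \'etale covers]{Finding large Frobenius fields in the \'etale covers of a curve via Galois conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centre of the endomorphism algebra of a simple abelian variety over $\Fbar$ is a number field, its Frobenius field. We bound from below the degrees of the Frobenius fields that occur in the Jacobians of the \'etale covers $Y$ of a fixed curve $X$ of genus at least $2$. A conjecture of Bogomolov and Tschinkel predicts that these degrees are unbounded.

We prove this prediction for every $X$ and every $p$, with a lower bound that is a positive power of the genus of $Y$. When $X$ has genus at least $6$, the bound holds for almost all of the cyclic covers furnished by class field theory over $\FF_{q^r}$ as $r\to\infty$. The proof shows that small Frobenius fields would force the Galois conjugates of a character sum to correlate, and rules out the correlation by an eighth moment estimate.

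It follows that over any algebraically closed field, every curve of genus at least $2$ has \'etale covers whose Jacobians contain simple factors of polynomially large dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Universal curves and the splitting of Jacobians}

Which abelian varieties occur in the Jacobians of the unramified covers of a given curve?\footnote{Curves are smooth, projective and geometrically connected, and so are their covers. ``Factor'' means isogeny factor. Unless a ground field is specified, simplicity is understood over an algebraically closed field.} Over $\Fbar$, Bogomolov and Tschinkel expect that all of them do.

\begin{conj}[{\cite[\S2]{BT}}]\label{BTconj}
Every curve $X$ of genus at least $2$ over $\Fbar$ is \emph{universal}: each curve over $\Fbar$ is dominated by a finite \'etale cover of $X$.
\end{conj}

They prove this for hyperelliptic curves when $p\ge5$ \cite[Theorem 1.7]{BT}. Their construction needs a cover of $X$ that maps to an elliptic curve with even ramification along an entire fibre, and so it applies only to special curves. In characteristic zero, it was recently shown that the \'etale covers of one particular curve account for all abelian varieties over $\Qbar$ \cite[Corollary 8.2]{Belyi}.

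To measure how much of the conjecture is visible for an arbitrary curve, we use the following invariants.

\begin{defn}
For a curve $Y$ over an algebraically closed field, let $s(Y)$ be the largest dimension of a simple factor of $\Jac(Y)$. The \emph{Frobenius field} of a simple abelian variety $A$ over $\Fbar$ is the centre of $\End(A)\otimes\QQ$. For $Y$ over $\Fbar$, let $z(Y)$ be the largest degree of the Frobenius field of a simple factor of $\Jac(Y)$.
\end{defn}

By Tate's theorem \cite{Tate}, if $\alpha$ is a Frobenius eigenvalue of a model of $A$ over a finite field, then the Frobenius field of $A$ is isomorphic to $\QQ(\alpha^n)$ for all sufficiently divisible $n$. In particular,
\begin{equation}\label{zs}
z(Y)\le 2s(Y)\le 2g(Y),
\end{equation}
where $g(Y)$ is the genus. Every abelian variety is a factor of a Jacobian, so Conjecture \ref{BTconj} requires a positive answer to the following question.

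\begin{ques}\label{mainq}
Let $X$ be any curve of genus at least $2$ over $\Fbar$. Is $z(Y)$ unbounded as $Y$ ranges over the finite \'etale covers of $X$?
\end{ques}

We know of no published answer, and the general results on the splitting of Jacobians do not supply one.

\begin{itemize}
\item[i.] Over a \emph{fixed} finite field $\FF_q$, Serre \cite[\S7]{Serre} showed that a Jacobian of large dimension $g$ has a large $\FF_q$-simple factor. Elkies--Howe--Ritzenthaler \cite{EHR} found one of dimension $\gg_q\sqrt{\log\log g}$. Over $\Fbar$ this fails completely, because there are supersingular curves of arbitrarily large genus.
\item[ii.] Raynaud \cite{Raynaud} showed that both ordinary and non-ordinary factors occur in the \'etale covers of every $X$ of genus at least $2$. But slopes, even complicated ones, need not force a large Frobenius field. For every $d\ge3$ there is a simple abelian variety with slopes $\frac1d$ and $\frac{d-1}{d}$ whose Frobenius field is quadratic.
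\item[iii.] Forey--Fres\'an--Kowalski \cite{FFK} proved equidistribution theorems that apply to the Frobenius eigenvalues of abelian covers. Equidistribution in $\CC$ does not by itself exclude eigenvalues of the form $\zeta\sqrt{q^r}$, with $\zeta$ a root of unity of large order.
\end{itemize}

There is a parallel problem over $\CC$. Ekedahl and Serre \cite{ES} asked whether the curves with $s(Y)=1$ have bounded genus, and many of their examples are unramified covers of curves of genus $2$ and $3$. An example of genus $1777$ was found recently by Auffarth \cite{Auffarth}. One would therefore like to know how quickly $s(Y)$ must grow among the covers of a fixed curve.

\subsection{Main results and methods}\label{results}

We do not prove Conjecture \ref{BTconj}. We do answer Question \ref{mainq}, for every curve and in every characteristic, and we obtain polynomial growth.

Let $X$ be a curve of genus $g\ge2$ over a finite field $\FF_q$ of characteristic $p$, with a point $o\in X(\FF_q)$. Let $J$ be its Jacobian and let $\iota:X\to J$ be the embedding $x\mapsto[x-o]$. For $r\ge1$ put $Q=q^r$. Class field theory attaches to each character $\chi$ of $J(\FF_Q)$ a cyclic \'etale cover $Y_\chi\to X$ over $\FF_Q$, of degree equal to the order of $\chi$, in which $o$ splits completely. The zeta function of $Y_\chi$ is the product of the $L$-functions of the powers of $\chi$. For $\chi\ne1$, Weil's theorem gives
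\[
L(\chi,T)=\prod_{i=1}^{2g-2}(1-\alpha_iT),\qquad |\alpha_i|=\sqrt Q
\]
(see \cite[Chapter 9]{Rosen}). We call the $\alpha_i$ the \emph{eigenvalues of $\chi$}. Comparing coefficients of $T$, we have
\begin{equation}\label{Sdef}
S(\chi):=\sum_{x\in X(\FF_Q)}\chi(\iota(x))=-\sum_{i=1}^{2g-2}\alpha_i\qquad(\chi\neq 1).
\end{equation}
For the trivial character, $S(1)=\#X(\FF_Q)$. From now on, implied constants depend only on $X/\FF_q$ and $o$.

\begin{thm}\label{main}
Suppose that $g\ge6$. For all but a proportion $O(1/r)$ of the characters $\chi$ of $J(\FF_Q)$, there is an eigenvalue $\alpha$ of $\chi$ such that
\[
[\QQ(\alpha^n):\QQ]>Q^{1/101}\qquad\text{for every $n\ge1$.}
\]
In particular, $z(Y_\chi\otimes\Fbar)>Q^{1/101}$ for these $\chi$.
\end{thm}

The proof is given in \S\ref{proofsection}, and runs as follows. An automorphism of $\Qbar$ that raises the values of $\chi$ to the $h$th power carries $S(\chi)$ to $S(\chi^h)$. Suppose that some power of each eigenvalue $\alpha$ has small degree. Kummer theory then gives $\alpha=\xi\beta$, where $\xi$ is a root of unity and $\beta$ has few conjugates. Choosing exponents $h\ne h'$ that have the same effect on $\beta$ removes $\beta$ from the picture. What remains is a correlation between the sequence
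\[
b\longmapsto S(\chi^{hb})\,S(\chi^{-h'b})
\]
and a geometric progression.

On average over $\chi$, such a correlation would produce too many linear relations among eight points of $X$ in $J$. We bound the number of these relations in \S\ref{relations}, using the geometry of the canonical curve.

\begin{rem}
Several of the ingredients have a history. Galois orbits of class group characters were used by Lipnowski--Schaeffer \cite{LS} to find large simple factors of modular Jacobians. The passage to pairs $h\ne h'$ is the Cauchy--Schwarz argument of K\'atai \cite{Katai} and Bourgain--Sarnak--Ziegler \cite{BSZ}, with Galois conjugation in the role of a multiplicative function. Lemma \ref{kummer} is a version of Schinzel's theorem on abelian binomials \cite{Schinzel}. The computation of moments of $S(\chi)$ by counting relations in $J$ is used by Forey--Fres\'an--Kowalski \cite{FFK,FFKSidon}.
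\end{rem}

\subsection{Bounds in terms of the genus}

For $g\ge2$, set
\[
\delta(g)=\frac{1}{102\max\{g,25\}}.
\]

\begin{cor}\label{corFp}
Let $X$ be a curve of genus $g\ge2$ over $\Fbar$. There are finite \'etale covers $Y\to X$ of arbitrarily large genus with
\[
z(Y)\ge 2\,g(Y)^{\delta(g)}.
\]
They may be taken to be cyclic if $g\ge6$, and to be composites of two cyclic covers if $g\le5$.
\end{cor}

\begin{proof}
Suppose first that $g\ge6$, and choose a model of $X$ with a rational point over a finite field $\FF_q$. For large $r$, Theorem \ref{main} gives a cyclic cover $Y$ with $z(Y)>Q^{1/101}$. Its degree is at most $\#J(\FF_Q)\le(\sqrt Q+1)^{2g}$, so $g(Y)\ll Q^g$. Hence $z(Y)\ge2g(Y)^{1/(102g)}$ for large $r$, and $g(Y)\to\infty$ by \eqref{zs}.

If $2\le g\le5$, take a cyclic \'etale cover $X'\to X$ of degree $5$, or of degree $6$ if $p=5$. Then $6\le g(X')\le25$, and the first case applies to $X'$.
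\end{proof}

\begin{cor}\label{corany}
Let $X$ be a curve of genus $g\ge2$ over any algebraically closed field $k$. There are finite \'etale covers $Y\to X$ of arbitrarily large genus, cyclic if $g\ge6$, such that $\Jac(Y)$ has a simple factor of dimension at least $g(Y)^{\delta(g)}$.
\end{cor}

\begin{proof}
Spread $X$ out to a smooth projective curve $\mathcal X$ over a regular, finitely generated subring of $k$. Let $R$ be the strict henselization of this ring at a maximal ideal. Then $R$ is a noetherian local domain with residue field $\Fbar$ for some $p$. It is algebraic over the original ring, so we may embed it in $k$.

Let $Y_0$ be one of the covers of the closed fibre given by Corollary \ref{corFp}. Since $R$ is henselian and $\mathcal X$ is proper, $Y_0$ lifts to a finite \'etale cover $\mathcal Y\to\mathcal X_R$ with the same automorphism group. The scheme $\mathcal Y$ is smooth and proper over $R$, so $Y=\mathcal Y_k$ is connected and has the same genus as $Y_0$.

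Choose a finite extension of the fraction field of $R$ over which $\Jac(Y)$ is isogenous to a product of absolutely simple factors, and in it a discrete valuation ring dominating $R$. Each factor has good reduction, and after extension of scalars $\Jac(Y_0)$ is isogenous to the product of the reductions. Thus $s(Y)\ge s(Y_0)\ge\frac12z(Y_0)$.
\end{proof}

\section{Linear relations among the points of a curve}\label{relations}

We keep the notation of \S\ref{results} and assume that $g\ge6$. Write
\[
N=\#J(\FF_Q)\asymp Q^g,\qquad M=\#X(\FF_Q)=Q+O(\sqrt Q).
\]
For a vector of integers $c=(c_1,\dots,c_{2t})$, define
\[
\phi_c:X^{2t}\to J,\qquad (x_1,\dots,x_{2t})\mapsto\sum_ic_i\,\iota(x_i),
\]
and let $Z_c=\phi_c^{-1}(0)$. Orthogonality of characters gives
\begin{equation}\label{orth}
\sum_{\chi\ne1}\ \prod_{i=1}^{2t}S(\chi^{c_i})=N\cdot\#Z_c(\FF_Q)-M^{2t}.
\end{equation}

If $X$ is hyperelliptic, we write $x\mapsto x'$ for its involution, and recall that $\iota(x)+\iota(x')$ is constant. Call a geometric irreducible component $Z$ of $Z_c$ \emph{paired} if the indices can be divided into $t$ pairs $\{i,j\}$, each of which satisfies one of the following:
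\begin{itemize}
\item[a.] $c_i=-c_j$, and $x_i=x_j$ on $Z$;
\item[b.] $c_i=c_j$, the curve $X$ is hyperelliptic, and $x_i=x_j'$ on $Z$.
\end{itemize}

\begin{prop}\label{count}
Let $1\le t\le4$, and suppose that no $c_i$ is divisible by $p$. Then every component of $Z_c$ of dimension at least $t$ is paired. The number of points of $Z_c(\FF_Q)$ that lie on no paired component is
\[
\ll (c_1c_2\cdots c_{2t})^2\,Q^{t-1}.
\]
\end{prop}

\begin{proof}
We work over $\Fbar$. Let $\kappa:X\to\PP^{g-1}$ be the canonical map. Its image $\Gamma$ is either isomorphic to $X$ or a rational normal curve, so it is smooth and nondegenerate. We use the general position theorem, which holds for smooth curves in every characteristic \cite{Rathmann}: for a smooth irreducible nondegenerate curve in $\PP^n$ with $n\ge4$, any $n$ points of a general hyperplane section are linearly independent. As $g-1\ge5$, it has the following consequence:
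\begin{quote}
$(*)$\quad For $1\le j\le4$, a general set of $j$ points of $\Gamma$ is linearly independent, and its span contains no other point of $\Gamma$.
\end{quote}
Indeed, the $j$ points lie in a general hyperplane. A further point of $\Gamma$ in their span would give $j+1\le g-1$ dependent points in that hyperplane.

Let $Z$ be a component of $Z_c$ with $\dim Z\ge t$. Divide the indices into blocks, putting $i$ and $j$ in the same block when $\kappa(x_i)=\kappa(x_j)$ on all of $Z$. As $Z$ is irreducible, either $x_i=x_j$ on $Z$ or $x_i=x_j'$ on $Z$ for two such indices. Choose one coordinate $y_\nu$ from each block. If there are $l$ blocks, these coordinates identify $Z$ with a closed subvariety of $X^l$. It lies in a fibre of a map
\[
\psi:X^l\to J,\qquad y\mapsto\sum_{\nu=1}^le_\nu\,\iota(y_\nu),
\]
where $e_\nu$ is the sum of the $\pm c_i$ over the $\nu$th block, the sign being $+$ if $x_i=y_\nu$ and $-$ if $x_i=y_\nu'$.

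Suppose that $u$ of the $e_\nu$ are prime to $p$ and that $v=l-u$ are divisible by $p$. A block of the second kind has at least two elements, so
\begin{equation}\label{blocks}
u+2v\le2t.
\end{equation}
The image of $d\iota$ at $y_\nu$, translated to the origin of $J$, is the line corresponding to $\kappa(y_\nu)$. Hence the rank $\rho$ of $d\psi$ at $y$ is the dimension of the vector space spanned by the $u$ lines $\kappa(y_\nu)$ with $p\nmid e_\nu$. For every $y\in Z$ we have
\begin{equation}\label{tangent}
\dim Z\le u+v-\rho.
\end{equation}

Assume that $v<t$, and put $j=t-v$. The projection of $Z$ to the $u$ coordinates of the first kind has an image of dimension at least $j$. Therefore some $j$ of those coordinates define a dominant map $Z\to X^j$. Take $y$ general in $Z$, so that the points $\kappa(y_\nu)$ are distinct and $(*)$ applies to these $j$ coordinates.
\begin{itemize}
\item If $u=j$, then $\rho=u$, and \eqref{tangent} gives $\dim Z\le v<t$.
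\item If $u>j$, then $\rho\ge j+1$. Now \eqref{blocks} and \eqref{tangent} give $\dim Z\le u+2v-t-1<t$.
\end{itemize}
Both cases are impossible, so $v=t$ and $u=0$. There are then $t$ blocks of size two, and $Z$ is all of $X^t$. Thus $\psi$ is constant, which forces every $e_\nu$ to be zero. This says that $Z$ is paired.

It remains to bound the degrees of the other components. Fix a symmetric very ample line bundle $\cN$ on $J$, defined over $\FF_q$. For morphisms $f_1,f_2$ to $J$, the theorem of the cube gives
\[
(f_1+f_2)^*\cN\otimes(f_1-f_2)^*\cN\cong f_1^*\cN^{\otimes2}\otimes f_2^*\cN^{\otimes2}.
\]
By induction,
\[
\cL:=\bigotimes_{\epsilon\in\{\pm1\}^{2t}}\phi_{(\epsilon_1c_1,\dots,\epsilon_{2t}c_{2t})}^*\cN\ \cong\ \bigotimes_{i=1}^{2t}\mathrm{pr}_i^*(\iota^*\cN)^{\otimes4^tc_i^2}.
\]
The right side shows that $\cL$ is very ample, and that it embeds $X^{2t}$ with degree $\Delta\ll(c_1\cdots c_{2t})^2$. The left side shows that $\cL\otimes\phi_c^*\cN^{-1}$ is globally generated. The origin of $J$ is cut out by sections of $\cN$, so $Z_c$ is cut out, as a set, by sections of $\cL$.

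In other words, $Z_c$ is a linear section of $X^{2t}$ in this embedding. By B\'ezout's inequality \cite[Example 12.3.1]{Fulton}, the degrees of its components add up to at most $\Delta$. For each $j\le t-1$, the union of the components of dimension $j$ is defined over $\FF_q$. It has at most $\Delta\cdot\#\PP^j(\FF_Q)$ points over $\FF_Q$ by \cite[Proposition 12.1]{GL}. Summing over $j$ completes the proof.
\end{proof}

\section{Detecting large Frobenius fields via Galois conjugation}\label{proofsection}

We regard $\Qbar$ as a subfield of $\CC$. For $x\in\Qbar$, let $\av{x}\in\QQ$ be the average of the conjugates of $x$. Equivalently, $\av{x}=\int\sigma(x)\,d\sigma$ for the Haar probability measure on $\Gal(\Qbar/\QQ)$. Thus $\av{\,\cdot\,}$ is additive and Galois invariant.

We apply it only within the field generated by roots of unity and Weil numbers. On this field complex conjugation commutes with every automorphism, so that
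\[
|\av{x\overline y}|^2\le\av{|x|^2}\av{|y|^2}.
\]

Put $m=2g-2$. We will use repeatedly that $|S(\chi^h)|\le m\sqrt Q$ when $\chi\ne1$ and $h$ is prime to $N$, and that $N$ has $O(r)$ prime factors.

The first lemma separates an eigenvalue into a root of unity and a number with few conjugates. We write $\mu_n$ for the group of $n$th roots of unity.

\begin{lem}\label{kummer}
Let $\alpha\ne0$ have degree at most $m$ over $\QQ(\mu_N)$. Let $F=\QQ(\alpha^n)$ for some $n\ge1$, and let $w$ be the number of roots of unity in $F$. Then $\alpha=\xi\beta$, where $\xi$ is a root of unity and
\[
[\QQ(\beta):\QQ]\le mw[F:\QQ].
\]
Any prime that divides the order of $\xi$ but not $N$ is at most $m[\QQ(\beta):\QQ]+1$.
\end{lem}

\begin{proof}
Let $F_\infty$ be obtained from $F$ by adjoining all roots of unity, and let $e=[F_\infty(\alpha):F_\infty]$. Then $e\le m$, and $\gamma=\alpha^e$ lies in $F_\infty$ by Kummer theory. As $\gamma^n\in F$, the formula $c(\sigma)=\sigma(\gamma)/\gamma$ defines a cocycle on $\Gal(F_\infty/F)$ with values in $\mu_n$.

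Let $a(\sigma)\in(\ZZ/n\ZZ)^\times$ give the action of $\sigma$ on $\mu_n$. The Galois group is abelian, and the equality $c(\sigma\tau)=c(\tau\sigma)$ reads
\[
c(\sigma)^{a(\tau)-1}=c(\tau)^{a(\sigma)-1}.
\]
The elements $a(\tau)-1$ generate an ideal $n_0\ZZ/n\ZZ$ with $n_0\mid n$. Then $\mu_{n_0}\subset F$, so $n_0\mid w$. We may therefore write $w\equiv\sum_jk_j(a(\tau_j)-1)\pmod n$ with $k_j\in\ZZ$. Setting $\zeta=\prod_jc(\tau_j)^{k_j}$, we find that
\[
c(\sigma)^w=\zeta^{a(\sigma)-1}=\sigma(\zeta)/\zeta
\]
for all $\sigma$. Hence $\gamma^w/\zeta\in F$. Choose $\xi$ with $\xi^{ew}=\zeta$, and put $\beta=\alpha/\xi$. Then $\beta^{ew}\in F$, which gives the degree bound.

Finally, if a prime $\ell\nmid N$ divides the order of $\xi$, then
\[
\ell-1\le[\QQ(\mu_N,\alpha,\beta):\QQ(\mu_N)]\le m[\QQ(\beta):\QQ].\qedhere
\]
\end{proof}

The second lemma says that on almost every Galois orbit, $S(\chi)$ has the expected mean square, up to a factor of two from below.

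\begin{lem}\label{variance}
The number of characters $\chi\ne1$ with $\av{|S(\chi)|^2}<Q/2$ is $O(N/r)$.
\end{lem}

\begin{proof}
We may assume that $r$ is large. Give the real functions on the set of nontrivial characters the inner product $(f,f')=N^{-1}\sum_{\chi\ne1}f(\chi)f'(\chi)$. Let $P$ be the orthogonal projection that averages a function over each Galois orbit. For $h$ prime to $N$, put $f_h(\chi)=Q^{-1}|S(\chi^h)|^2-1$. Then $|f_h|\le m^2$, and
\[
Pf_h(\chi)=Q^{-1}\av{|S(\chi)|^2}-1
\]
does not depend on $h$.

Choose $r$ primes $h\le r^2$ that do not divide $pN$. Since $\iota$ is injective, each satisfies $\sum_{\chi\ne1}|S(\chi^h)|^2=NM-M^2$. For two distinct such primes, take $c=(h,-h,h',-h')$. The surface $\{x_1=x_2,\ x_3=x_4\}$ lies in $Z_c$ and contains every paired component. So Proposition \ref{count} gives $\#Z_c(\FF_Q)=M^2+O(r^{16}Q)$. By \eqref{orth},
\[
(f_h,f_{h'})=\frac{\#Z_c(\FF_Q)-M^4/N}{Q^2}-2\,\frac{M-M^2/N}{Q}+\frac{N-1}{N}=O(Q^{-1/2}).
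\]
It follows that
\[
\|Pf_1\|^2\le\Bigl\|\frac1r\sum_hf_h\Bigr\|^2\le\frac{m^4}{r}+O(Q^{-1/2})\ll\frac1r.
\]
The characters in question have $|Pf_1(\chi)|>\frac12$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $r$ large and fix the following parameters, none of which depends on a character.
\begin{itemize}
\item Put $d=Q^{1/101}$, $\ D=\lceil d^2(\log Q)^2\rceil$, $\ V=\lceil D^2(\log Q)^3\rceil$, and $L=8m^4$.
\item Let $\cH$ consist of the $LD$ smallest primes that exceed $mD+1$ and do not divide $pN$. Its elements are $\ll D\log Q$, and in particular are less than $V$.
\item Let $\cB$ consist of the primes in $(V,2V]$ that do not divide $pN$. Then $|\cB|\asymp V/\log Q$.
\end{itemize}
Let $\cE$ be the set of characters $\chi\ne1$ such that $\av{|S(\chi)|^2}\ge Q/2$ and every eigenvalue of $\chi$ has a positive power of degree at most $d$. It is a union of Galois orbits. In view of Lemma \ref{variance}, the first assertion of the theorem amounts to $|\cE|\ll N/r$.

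\smallskip
\emph{Step 1: Removing the factor of small degree.} Let $\chi\in\cE$. By \eqref{Sdef} we have $\av{|S(\chi)|^2}=-\sum_i\av{S(\chi)\overline{\alpha_i}}$, so some eigenvalue $\alpha$ satisfies
\[
|\av{S(\chi)\overline\alpha}|\ge\frac{Q}{2m}.
\]
The polynomial $L(\chi,T)$ has coefficients in $\QQ(\mu_N)$, so Lemma \ref{kummer} applies to $\alpha$ with $[F:\QQ]\le d$. Since $\varphi(w)\le d$, we have $w\ll d\log d$. Thus $\alpha=\xi\beta$, where $\beta$ has at most $D$ conjugates. Let $N'$ be the product of $N$ and the order of $\xi$. By the last part of the lemma, no element of $\cH\cup\cB$ divides $N'$. For each $h\in\cH\cup\cB$, choose $\tau_h\in\Gal(\Qbar/\QQ)$ acting on $\mu_{N'}$ as the $h$th power.

By the pigeonhole principle, there is a subset $\cH_0\subset\cH$ of size $L$ on which $\tau_h(\beta)$ takes a single value $\beta_0$. Note that $|\beta_0|^2=Q$. For $h\in\cH_0$, Galois invariance gives
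\[
\av{S(\chi)\overline\alpha}=\av{S(\chi^h)\,\xi^{-h}\,\overline{\beta_0}}.
\]
Sum over $h\in\cH_0$, and put $U=\sum_{h\in\cH_0}S(\chi^h)\xi^{-h}$. The Cauchy--Schwarz inequality yields
\[
\av{|U|^2}\ge\frac1Q\,\bigl|\av{U\overline{\beta_0}}\bigr|^2\ge\frac{L^2Q}{4m^2}.
\]
When $|U|^2$ is expanded, the diagonal terms contribute at most $Lm^2Q=L^2Q/(8m^2)$. There are fewer than $L^2$ other terms. Hence there are $h\ne h'$ in $\cH$ for which
\begin{equation}\label{corr}
\Bigl|\av{S(\chi^h)\,S(\chi^{-h'})\,\eta}\Bigr|\ge\frac{Q}{8m^2},\qquad\text{where }\eta=\xi^{h'-h}.
\end{equation}

\smallskip
\emph{Step 2: A lower bound for a fourth moment.} For any character $\psi$ of $J(\FF_Q)$ and any $h\ne h'$ in $\cH$, define the polynomial
\[
T_{h,h',\psi}(y)=\sum_{b\in\cB}S(\psi^{hb})\,S(\psi^{-h'b})\,y^b.
\]
Its norms will be taken on the unit circle, with total mass $1$. The square of such a polynomial $T$ has at most $2V$ nonzero coefficients, so
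\begin{equation}\label{sup}
\|T\|_\infty^4=\|T^2\|_\infty^2\le2V\|T^2\|_2^2=2V\|T\|_4^4.
\end{equation}

Let $\chi,h,h',\eta$ be as in \eqref{corr}. Applying $\tau_b$ inside the brackets does not change the average. Summing over $b\in\cB$, we get
\[
|\av{T_{h,h',\chi}(\eta)}|\ge\frac{|\cB|\,Q}{8m^2}.
\]
For any automorphism $\sigma$ we have $\sigma(T_{h,h',\chi}(\eta))=T_{h,h',\sigma\chi}(\sigma\eta)$ and $|\sigma\eta|=1$. Thus the mean of $\|T_{h,h',\psi}\|_\infty$, as $\psi$ runs over the Galois orbit $\mathcal O$ of $\chi$, is at least $|\cB|Q/(8m^2)$. By H\"older's inequality and \eqref{sup},
\[
\sum_{\psi\in\mathcal O}\|T_{h,h',\psi}\|_4^4\gg|\mathcal O|\,\frac{|\cB|^4Q^4}{V}.
\]
The pair $(h,h')$ depends on the orbit, so we sum over all pairs. Adding up the orbits in $\cE$, we obtain
\begin{equation}\label{lower}
|\cE|\,\frac{|\cB|^4Q^4}{V}\ll\sum_{\substack{h,h'\in\cH\\ h\ne h'}}\ \sum_{\psi\ne1}\|T_{h,h',\psi}\|_4^4.
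\end{equation}

\smallskip
\emph{Step 3: An upper bound for the same moment.} Fix $h\ne h'$ in $\cH$. Then
\[
\sum_{\psi\ne1}\|T_{h,h',\psi}\|_4^4=\sum_{\substack{b_1,\dots,b_4\in\cB\\ b_1+b_2=b_3+b_4}}\ \sum_{\psi\ne1}\ \prod_{i=1}^8S(\psi^{c_i}),
\]
where
\[
c=(hb_1,\,-h'b_1,\ hb_2,\,-h'b_2,\ -hb_3,\,h'b_3,\ -hb_4,\,h'b_4).
\]
The entries of $c$ are prime to $pN$, and their absolute values are $\ll D^3(\log Q)^4$. We distinguish two kinds of quadruples.
\begin{itemize}
\item There are at most $2|\cB|^2$ quadruples with $\{b_1,b_2\}=\{b_3,b_4\}$. Each contributes at most $m^8NQ^4$.
\item There are at most $|\cB|^3$ other quadruples, and for these $Z_c$ has no paired component. To see this, note that $\cH$ and $\cB$ are disjoint sets of primes. Pairing the entries of $c$ by absolute value would therefore split $b_1,\dots,b_4$ into two pairs of equal numbers. Together with $b_1+b_2=b_3+b_4$, this forces $\{b_1,b_2\}=\{b_3,b_4\}$. By \eqref{orth} and Proposition \ref{count}, the contribution of each of these quadruples is a real number not exceeding
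\[
N\cdot\#Z_c(\FF_Q)\ll N D^{48}(\log Q)^{64}Q^3.
\]
\end{itemize}
There are $O(D^2)$ pairs $(h,h')$. Substituting into \eqref{lower}, we find that
\begin{align*}
\frac{|\cE|}{N}&\ll\frac{D^2V}{|\cB|^2}+\frac{V}{|\cB|}\cdot\frac{D^{50}(\log Q)^{64}}{Q}\\
&\ll\frac{1}{\log Q}+\frac{Q^{100/101}(\log Q)^{165}}{Q}\ \ll\ \frac1r.
\end{align*}
This proves the first assertion.

For the second, recall that an eigenvalue $\alpha$ of $\chi$ is a Frobenius eigenvalue of $\Jac(Y_\chi)$. Choose $n$ such that over $\FF_{Q^n}$ this Jacobian is isogenous to a product of absolutely simple abelian varieties with all their endomorphisms defined. Then $\alpha^n$ is a Frobenius eigenvalue of one of them, whose Frobenius field is isomorphic to $\QQ(\alpha^n)$ by \cite{Tate}.
\end{proof}

\begin{exam}\label{hermitian}
Let $X$ be the Hermitian curve $x^5+y^5+z^5=0$ over $\FF_{16}$, which has genus $6$. Frobenius acts on $J$ as multiplication by $-4$, so $s(X)=z(X)=1$. With $Q=16^r$ and $n=|(-4)^r-1|$, we have $J(\FF_Q)=J[n]\cong(\ZZ/n\ZZ)^{12}$. Each $Y_\chi$ therefore has degree dividing $n$, and Theorem \ref{main} gives
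\[
z(Y_\chi)>(n-1)^{2/101}
\]
for almost all $\chi$.

In this example we can also bound $z(Y_\chi)$ from above. The Frobenius of $X/\FF_{16}$ permutes the closed points of $X\otimes\FF_Q$ of each degree, so $L(\chi^{-4},T)=L(\chi,T)$ for all $\chi$. The element $-4$ has order $r$ modulo $n$. Hence all of these $L$-functions have coefficients in a field of degree $\varphi(n)/r$, and $z(Y_\chi)\le10\,\varphi(n)/r$.
\end{exam}

\section{Remarks on the scope of the method}

\subsection{Curves of small genus}

The hypothesis $g\ge6$ is needed in $(*)$. Some hypothesis of this kind is unavoidable in Proposition \ref{count}. When $t=4$, every component of $Z_c$ has dimension at least $8-g$, so for $g\le4$ the two terms on the right of \eqref{orth} would have to be shown to cancel. This is why Corollaries \ref{corFp} and \ref{corany} use a preliminary cover in small genus. We have not proved that cyclic covers suffice when $2\le g\le5$.

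\subsection{The size and nature of the factors}

We have not tried to optimize the exponent $1/101$. Example \ref{hermitian} shows that a lower bound for $z(Y_\chi)$ that is linear in the degree of the cover is false in general, but it leaves room for the following.

\begin{ques}
Let $\epsilon>0$. Is $z(Y_\chi)\ge\mathrm{ord}(\chi)^{1-\epsilon}$ for almost all characters $\chi$ of $J(\FF_{q^r})$ as $r\to\infty$?
\end{ques}

Finally, our argument bounds the degree of a Frobenius field without identifying the field. Conjecture \ref{BTconj} asks for a prescribed factor, and the method gives no way of producing one.

\end{document}
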